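# The algebra of the infrared and the wall-crossing formula

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Reminder on central charges and bar complexes.
2. The Harder–Narasimhan filtration of an algebra.
3. The $L_\infty$-algebra of polygons.
4. The classification theorem.
5. Wall-crossing for complexes.
6. Change of the half-plane.
7. Examples: Hall algebras and curves.
8. Comparison with Kapranov–Kontsevich–Soibelman.
9. Directions for further work.

## 0. Introduction

The formula in the title is the wall-crossing formula of Kontsevich and Soibelman [KS1]. It says that a product of generating series of BPS states, ordered by the argument of the central charge, does not change when the central charge moves. In this paper we lift the formula from numbers to complexes, for an arbitrary lattice of charges. The extra datum needed for the lift is precisely a Maurer–Cartan element in a general version of the algebra of the infrared.

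That algebra was introduced by Gaiotto, Moore and Witten [GMW] for massive theories in two dimensions. One of its purposes was to categorify the simplest case of the formula, due to Cecotti and Vafa; see also Khan and Moore [KM1]. Kapranov, Kontsevich and Soibelman [KKS] recast it as an $L_\infty$-algebra spanned by convex polygons and identified it with the deformation complex of a triangular algebra. Kapranov, Soibelman and Soukhanov [KSS] related it to perverse schobers. In these works the polygons have their vertices in a finite set in general position.

This hypothesis fails in most situations where the wall-crossing formula is used. Suppose the superpotential is replaced by a closed 1-form with nonzero periods, or "twisted masses". Then a soliton can return to the vacuum it left, and all multiples of its charge lie on one line. This happens for flat surfaces and for the Chern–Simons functional, both proposed for study in [KKS, §15]. Khan and Moore [KM2] built the theory for one vacuum and one twisted mass, and Li [Li] considered potentials with values in an elliptic curve. In four dimensions, Davison and Meinhardt [DM] categorified the formula for cohomological Hall algebras, using the geometry of quiver moduli. Gaiotto and Khan [GK] categorified the inverse ("bosonic") form of the pentagon identity and argued that this should be a general phenomenon.

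We start from an arbitrary $A_\infty$-algebra $R$, graded by a cone in a lattice, and a central charge $Z$ which maps the cone into a half-plane. We assume no genericity and no geometric origin. The main results are as follows.

**(I)** The algebra $R$ has canonical *BPS algebras* $R^Z(\mu)$, one for each slope $\mu$. It is quasi-isomorphic to a deformation of their ordered tensor product. On Euler characteristics this is the Kontsevich–Soibelman factorization (Theorems 2.2 and 4.2).

**(II)** Any collection of algebras placed on rays defines an $L_\infty$-algebra $\mathfrak g$ spanned by convex polygons, whose brackets come from tilings. Its Maurer–Cartan elements up to gauge are in bijection with the algebras $R$ having these BPS algebras (Theorem 4.2). So the pair formed by the BPS algebras and the Maurer–Cartan element can be carried, without loss of information, from any central charge to any other (Corollary 5.2).

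**(III)** The new BPS complexes are expressed through the old ones by an explicit finite complex. Its summands are the nonzero terms of Joyce's universal wall-crossing formula, with each sign $(-1)^r$ replaced by the shift $[r]$ (Theorem 5.3). The bosonic formula lifts as well (Proposition 5.5).

**(IV)** In finite type, $\mathfrak g$ does not depend on the half-plane, provided each algebra whose ray leaves the half-plane is replaced by its Koszul dual. Infinitely many rays may leave (Theorem 6.1).

Together, (II) and (IV) give the algebra of the infrared with any number of vacua and twisted masses. There are two limitations. First, the charges must lie in a half-plane with the finiteness property of Definition 1.1, which excludes spectra whose rays are dense in the whole circle. Second, the results are algebraic: we do not obtain Maurer–Cartan elements by counting instantons.

Here is a guide to the text. Section 1 fixes conventions. Section 2 contains the basic observation. A word in the bar complex draws a broken line, and the differential erases vertices, so the convex hull of the line can only shrink. The resulting BPS complex lifts Reineke's solution of the Harder–Narasimhan recursion [Re].

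In Section 3 we construct $\mathfrak g$, and in Section 4 we prove the classification. Section 5 derives the wall-crossing statements. Section 6 treats rotation of the half-plane, using Keller's method [Ke] of comparing Hochschild complexes.

In Section 7 we compute the BPS algebras in two cases. For a cohomological Hall algebra they are Fock spaces on BPS cohomology. For a meromorphic 1-form on a curve they are generated by saddle connections. Section 8 relates our notation to that of [KKS], and Section 9 lists open questions.

## 1. Reminder on central charges and bar complexes.

Let $\mathbf k$ be a field of characteristic $0$, let $\mathbb V$ be a finite set of *vacua*, and put $S=\mathbf k^{\mathbb V}$. A *complex* is a cochain complex of $S$-bimodules, and tensor products are taken over $S$. The category of $S$-bimodules is semisimple. So an injective quasi-isomorphism has a retraction, and a chain map out of an acyclic complex is null-homotopic.

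We fix a lattice $\Gamma$ of *charges* and a submonoid $\Lambda\subset\Gamma$.

**Definition 1.1.** A *central charge* is a homomorphism $Z:\Gamma\to\mathbb C$ such that:

1. The *width* $w(\gamma)=\operatorname{Re}Z(\gamma)$ is positive on $\Lambda\setminus 0$.
2. For each $L$, only finitely many $\gamma\in\Lambda$ have $w(\gamma)\le L$.

The *slope* of $\gamma\in\Lambda\setminus 0$ is $\mu(\gamma)=\operatorname{Im}Z(\gamma)/w(\gamma)$.

For $\Lambda=\mathbb N^r$ the second condition follows from the first. The map $Z$ need not be injective.

A *path* of charge $\gamma$ is a sequence $p=(\gamma_1,\dots,\gamma_n)$ in $\Lambda\setminus0$ with sum $\gamma$. There are finitely many such paths. The *vertices* of $p$ are the points $Z(\gamma_1+\dots+\gamma_i)$, $0<i<n$. The broken line through them from $0$ to $Z(\gamma)$ defines a function $f_p$ on $[0,w(\gamma)]$, which we call the *graph* of $p$. The graph of the one-term path is the *chord*, denoted $c$.

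Graphs are compared pointwise, and $f>g$ means $f\ge g$, $f\ne g$. A path is *convex* if its slopes strictly increase, and *concave* if they strictly decrease. For a family $V=(V_\gamma)$ we write $V_p=V_{\gamma_1}\otimes\dots\otimes V_{\gamma_n}$.

**Definition 1.2.** An *algebra* is an augmented $A_\infty$-algebra $R=S\oplus\bar R$ with $\bar R=\bigoplus_{\gamma\in\Lambda\setminus0}R_\gamma$. In other words, it is a charge-preserving codifferential $b$ on the tensor coalgebra $BR=T^c(\bar R[1])$. Morphisms of algebras are morphisms of these dg coalgebras. We write $B_\gamma R$ for the part of $BR$ of charge $\gamma$.

A word $[r_1|\dots|r_n]$ determines a path, with one vertex at each bar. The codifferential and all morphisms can erase bars but cannot create them.

We use the following standard facts. For the first two see [LV].

**(F1)** A morphism is a quasi-isomorphism if and only if it is one on bar complexes. (Filter by the number of letters and use induction on the width.) There is a canonical quasi-isomorphism from $R$ to the dg algebra $\Omega BR$. Every morphism from $R$ to a dg algebra factors through it by a map of dg algebras.

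**(F2)** Let a differential be a sum $d'+d''$, where $d'$ preserves a finite or complete grading and $d''$ strictly raises it. The perturbation lemma contracts the complex onto the $d'$-cohomology, equipped with a perturbed differential. Along a contraction, $A_\infty$- and $L_\infty$-structures can be transferred. The transferred operations, and the quasi-isomorphisms in both directions, are finite sums of compositions of the contraction maps and the original operations.

**(F3)** Consider $L_\infty$-algebras with complete filtrations $F_1\supset F_2\supset\cdots$, where $F_1$ is the whole algebra and the brackets add filtration degrees. A filtered $L_\infty$-morphism whose linear part is a quasi-isomorphism on each $F_n$ induces a bijection on gauge classes of Maurer–Cartan elements [DR]. Gauge equivalence is homotopy over $\mathbf k[t,dt]$. For a dg Lie algebra $\mathfrak h$, its classes are the orbits of $\exp\mathfrak h^0$.

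We say that $R$ is of *finite type* if every $R_\gamma$ is finite-dimensional. It then has an Euler characteristic
$$\chi(R)=\sum_\gamma \big(\chi(e_iR_\gamma e_j)\big)_{i,j\in\mathbb V}\;x^\gamma\ \in\ \operatorname{Mat}_{\mathbb V}\big(\mathbb Z[[\Lambda]]\big),$$
where the $e_i$ are the idempotents of $S$. This ring is where the wall-crossing formula with twisted masses takes place.

**Remark 1.3.** For four-dimensional theories one adds an integer grading, the *spin*, and fixes a bilinear form on $\Gamma$. A word with letters of charges $\gamma_i$ and spins $s_i$ has spin $\sum s_i+\sum_{i<j}\langle\gamma_i,\gamma_j\rangle$, and $b$ is required to preserve it. Everything in Sections 2–5 can be done compatibly with spin. Finite type then means that in each charge the spins are bounded below and have finite multiplicities. Euler characteristics take values in matrices over the quantum torus.

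## 2. The Harder–Narasimhan filtration of an algebra.

Fix an algebra $R$ and a central charge $Z$.

**Definition 2.1.** Let $B^{ss}_\gamma R\subset B_\gamma R$ be spanned by the words whose vertices all lie on or below the chord. Let $R^Z_\gamma[1]\subset B^{ss}_\gamma R$ be spanned by the words whose vertices all lie strictly below it. Both are subcomplexes. We call $R^Z_\gamma$ the *BPS complex* of charge $\gamma$.

For a slope $\mu$ put $R^Z(\mu)=S\oplus\bigoplus_{\mu(\gamma)=\mu}R^Z_\gamma$. Cutting words at the vertices which lie on the chord gives
$$S\oplus\bigoplus_{\mu(\gamma)=\mu}B^{ss}_\gamma R\;=\;T^c\big(\bar R^Z(\mu)[1]\big).$$
The coproduct on the right is the part of the coproduct of $BR$ in which both factors have slope $\mu$. Hence $b$ is a coderivation of it, and morphisms preserve it. So $R^Z(\mu)$ is an algebra, functorial in $R$. We call it the *BPS algebra* of slope $\mu$.

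The *hull* of a word is the least concave function lying above the graph of its path. For a concave graph $h$, let $F_h\subset B_\gamma R$ be spanned by the words with hull $\le h$. Put $\operatorname{gr}_h=F_h/\sum_{h'<h}F_{h'}$.

**Theorem 2.2.** *(a) The $F_h$ are subcomplexes preserved by all morphisms, and there is a functorial isomorphism of complexes*
$$\operatorname{gr}_hB_\gamma R\;\cong\bigoplus_{\substack{(\gamma_1,\dots,\gamma_n)\text{ concave}\\ \text{with graph }h}}B^{ss}_{\gamma_1}R\otimes\dots\otimes B^{ss}_{\gamma_n}R .$$

*(b) A morphism is a quasi-isomorphism if and only if it induces quasi-isomorphisms of all the BPS algebras.*

*(c) If $R$ is of finite type, then $\chi(R)=\prod_\mu\chi(R^Z(\mu))$, the product being taken in the order of increasing slopes.*

*Proof:* (a) A word with hull $h$ has a bar at each corner of $h$. Cutting it there gives words lying on or below their own chords, with strictly decreasing slopes. Conversely, the concatenation of such words has hull $h$. This identifies the underlying spaces.

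Erasing a bar at a corner strictly lowers the hull, while erasing other bars leaves it unchanged. So $F_h$ is preserved, and on $\operatorname{gr}_h$ only those terms survive which keep all the corners. For $b$ these terms give the differential of the tensor product. For a morphism they give the tensor product of its restrictions.

(b) We have $F_c=B^{ss}_\gamma R$, and the other graded pieces involve only charges of smaller width. Therefore:

> (2.3) A morphism which is a quasi-isomorphism on $B^{ss}_\beta$ for all $\beta$ with $w(\beta)<w(\gamma)$ is a quasi-isomorphism on $B_\gamma/B^{ss}_\gamma$.

Such a morphism is a quasi-isomorphism on $B_\gamma$ exactly when it is one on $B^{ss}_\gamma$. Now use induction on the width and (F1).

(c) We have $\chi(BR)=\chi(R)^{-1}$, and likewise for each $R^Z(\mu)$. By (a), $\chi(BR)$ is the product of the $\chi(BR^Z(\mu))$ in the order of decreasing slopes. Take inverses. ∎

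**Remarks 2.4.** (a) The left side of (c) does not involve $Z$, so (c) is the wall-crossing formula. Every series in $\operatorname{Mat}_{\mathbb V}(\mathbb Z[[\Lambda]])$ with constant term $1$ is the Euler characteristic of some algebra, for instance of one with zero product.

(b) If $R$ is an ordinary associative algebra, then
$$H^0(R^Z_\gamma)=R_\gamma\Big/\sum_{\alpha+\beta=\gamma,\ \mu(\alpha)<\mu(\gamma)}R_\alpha R_\beta .$$
This is the quotient by destabilizing products, considered for Hall algebras by Franzen and Reineke [FR]. The complex $R^Z_\gamma$ is its derived version, in the manner of Drinfeld's dg quotient [Dr]. Its Euler characteristic is Reineke's alternating sum over paths [Re].

(c) Cutting a word at the corners of its hull is the classical Spitzer factorization of a free monoid; see [Lo, Ch. 5].

## 3. The $L_\infty$-algebra of polygons.

We now go in the opposite direction and start from data placed on rays.

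**Definition 3.1.** A *spectrum* $N$ is a family of dg algebras $N(\mu)$, $\mu\in\mathbb R$, such that all charges in $\bar N(\mu)$ have slope $\mu$. For $\gamma\neq0$ of slope $\mu$ we put
$$N_\gamma=N(\mu)_\gamma,\qquad C_\gamma=B_\gamma N(\mu),\qquad H_\gamma=H^\bullet(N_\gamma),\qquad T_\gamma=H^\bullet(C_\gamma).$$
Thus $T_\gamma$ is the part of $\operatorname{Tor}^{N(\mu)}(S,S)$ of charge $\gamma$.

Let $A=A(N)$ be the free product of the $N(\mu)$, divided by the relations $\bar N(\mu)\cdot\bar N(\nu)=0$ for $\mu>\nu$. Then
$$A_\gamma=\bigoplus_{v\text{ convex of charge }\gamma}N_v ,$$
so $A$ is the ordered tensor product of the $N(\mu)$.

We write $\mathcal B=BA$, with codifferential $b_0$. Each letter of a word in $\mathcal B$ carries a convex path. Their concatenation is the *fine path* of the word, and by the *graph* of a word in $\mathcal B$ we mean the graph of its fine path. The map $b_0$ preserves this graph. So we have direct sums of complexes
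$$\mathcal B_\gamma=\bigoplus_f\mathcal B_{\gamma,f},\qquad A_\gamma=\bigoplus_{g\text{ convex}}A_{\gamma,g}.$$

**Lemma 3.2.** *If $f$ is not concave, then $\mathcal B_{\gamma,f}$ is acyclic. If $f$ is concave, then $\mathcal B_{\gamma,f}=\bigoplus C_u$, the sum over concave paths $u$ of charge $\gamma$ with graph $f$.*

*Proof:* Suppose the slope of $f$ strictly increases at some point. Each word has at this point either a bar or an inner vertex of a letter. The words of the second kind form a subcomplex. The part of $b_0$ which erases this bar maps the quotient isomorphically onto that subcomplex. So $\mathcal B_{\gamma,f}$ is the cone of an isomorphism.

If $f$ is concave, then every letter lies in a single $N_\beta$, and there is a bar at each corner of $f$. Erasing such a bar gives zero, by the relations of $A$. ∎

**Definition 3.3.** A *polygon* is a pair $Q=(u,v)$ consisting of a concave path $u$ and a convex path $v$ of the same charge, not both having just one term. Their graphs bound a convex plane polygon $Z(Q)$ of positive area. We put
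$$\mathfrak g=\mathfrak g(N)=\prod_{Q=(u,v)}\operatorname{Hom}\big(T_u,\,H_v[1]\big).$$

In finite type, the factor of $Q$ is a shifted cyclic tensor product over the sides of $Q$, taken counterclockwise. A side pointing to the right contributes a component of $H^\bullet(N(\mu))$. A side pointing to the left contributes a component of $\operatorname{Ext}_{N(\mu)}(S,S)$.

The brackets on $\mathfrak g$ will come from the dg Lie algebra $\mathfrak h$ of coderivations of $\mathcal B$ which preserve the charge and strictly lower the graph. Its differential is $[b_0,-]$. A coderivation is determined by its projection to one-letter words, so
$$\mathfrak h=\prod_\gamma\ \prod_{f>g}\operatorname{Hom}\big(\mathcal B_{\gamma,f},\,A_{\gamma,g}[1]\big).$$
This is a subalgebra of the Hochschild complex of $A$. The *region* of the factor $(\gamma,f,g)$ is the indicator function of the set between the graphs $g$ and $f$. The region of a polygon is the indicator function of $Z(Q)$.

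We consider regions up to sets of measure zero, and write $[\rho]$ for the class of $\rho$ up to translation. Thus $\mathfrak h$ and $\mathfrak g$ are products indexed by classes $[\rho]$.

**Definition 3.4.** A multilinear map $F$ between such products is *local* if the following holds. Whenever $F(x_1,\dots,x_n)$ has a nonzero component in $[\rho]$, one can write $\rho=\rho_1+\dots+\rho_n$ so that each $x_i$ has a nonzero component in $[\rho_i]$.

Sums and compositions of local maps are local. A local linear map acts separately on each class. A local bracket on $\mathfrak g$ can send $Q_1,\dots,Q_n$ to $Q$ only if translates of the $Z(Q_i)$ tile $Z(Q)$. By Definition 1.1, only finitely many polygons fit inside $Z(Q)$. So in a local $L_\infty$-structure each component of the Maurer–Cartan equation is a finite sum.

**Proposition 3.5.** *The space $\mathfrak g$ carries a local $L_\infty$-structure with zero differential. There are local $L_\infty$-quasi-isomorphisms $\mathfrak g\to\mathfrak h$ and $\mathfrak h\to\mathfrak g$, and they induce bijections on gauge classes of Maurer–Cartan elements.*

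*Proof:* The bracket of $\mathfrak h$ is local. Indeed, in a composition of two coderivations a graph is lowered twice, and the two regions add up.

Write the differential of $\mathfrak h$ as $d'+d''$. Here $d'$ is the differential of the complexes $\operatorname{Hom}(\mathcal B_{\gamma,f},A_{\gamma,g}[1])$, and $d''$ consists of the two outer Hochschild terms
$$\pm\, a_1\,\xi(a_2,\dots,a_n)\ \pm\ \xi(a_1,\dots,a_{n-1})\,a_n .$$
Each outer term attaches the same broken line to $f$ and to $g$. So $d''$ preserves the class of the region and strictly increases $w(\gamma)$.

By Lemma 3.2, the cohomology of $d'$ is $\mathfrak g$. Choose a contraction on each factor and apply (F2). We obtain a local contraction of $\mathfrak h$ onto $\mathfrak g$, whose maps do not decrease $w(\gamma)$. The perturbed differential on $\mathfrak g$ preserves the class of the region and strictly increases $w(\gamma)$. But for a polygon, $w(\gamma)$ is the horizontal extent of its region. So this differential is zero. Transferring the bracket gives the local structure and the local morphisms.

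It remains to apply (F3). Choose a positive non-increasing function $\varepsilon(L)$ such that each factor of $\mathfrak h$, of area $a$ and width $L=w(\gamma)$, satisfies $a\ge(1+L)\,\varepsilon(L)$. This is possible because only finitely many factors have bounded width. Let $F_n$ be the product of the factors with $a/\varepsilon(L)\ge n$. All our operations add areas and do not decrease widths, so they respect this filtration. In particular, the contraction restricts to each $F_n$. Each $F_n$ omits only finitely many factors, so the filtration is complete and defines the product topology. ∎

## 4. The classification theorem.

**Definition 4.1.** An *$N$-marked algebra* is an algebra $X$ together with quasi-isomorphisms $\phi:X^Z(\mu)\to N(\mu)$ for all $\mu$. A *morphism* of marked algebras is a morphism of algebras which commutes with the markings. Two marked algebras are *equivalent* if they are connected by a chain of morphisms.

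By Theorem 2.2(b), morphisms of marked algebras are quasi-isomorphisms. By (F1), every algebra $X$ is marked by the spectrum $\Omega BX^Z(\mu)$.

A Maurer–Cartan element $\delta\in\mathfrak h$ defines an algebra $A^\delta$, with bar complex $(\mathcal B,\,b_0+\delta)$. When $\gamma$ is fixed, we write $\mathcal B_{\ge g}$, $\mathcal B_{>g}$, $\mathcal B_{\le c}$ for the sums of the corresponding $\mathcal B_{\gamma,f}$. The first two are quotient complexes and the third is a subcomplex. Filtering by graphs and using Lemma 3.2, we see that *any subquotient made up of non-concave graphs is acyclic*. Note that every concave graph is $\ge c$.

The letters of $\mathcal B$ are convex, so the fine path of a word lies on or below the path of its bars. Hence $B^{ss}_\gamma A^\delta=\mathcal B_{\le c}$. The projection
$$\mathcal B_{\le c}\longrightarrow\mathcal B_{\gamma,c}=C_\gamma$$
has acyclic kernel and is compatible with the coproducts. It makes $A^\delta$ into an $N$-marked algebra.

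**Theorem 4.2.** *For every spectrum $N$, the correspondence $\delta\mapsto A^\delta$ and Proposition 3.5 define a bijection*
$$\frac{\{\text{Maurer–Cartan elements of }\mathfrak g(N)\}}{\text{gauge equivalence}}\ \xrightarrow{\ \sim\ }\ \frac{\{N\text{-marked algebras}\}}{\text{equivalence}} .$$

*Proof:* By Proposition 3.5 we may work in $\mathfrak h$. Let $X$ be a marked algebra, with codifferential $b_X$. We divide the argument into four steps.

**A. The induction.** For a convex graph $g$ of charge $\gamma$, let $\operatorname{pr}_g$ be the projection of $\mathcal B$ onto the space $A_{\gamma,g}[1]$ of one-letter words. A coderivation of $\mathcal B$, or a coalgebra map into $\mathcal B$, is freely determined by its compositions with these projections. We call them its *components*.

Order the pairs $(\gamma,g)$ totally, first by increasing width, and for fixed $\gamma$ so that higher graphs come earlier. In each charge the chord comes first.

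Let $\delta\in\mathfrak h^1$, put $b=b_0+\delta$, and let $\psi:BX\to\mathcal B$ be a coalgebra map. Call $(\delta,\psi)$ *good at* $(\gamma,g)$ if
$$\operatorname{pr}_g b^2=0,\qquad \operatorname{pr}_g(b\psi-\psi b_X)=0,$$
and if, in the case $g=c$, the components of $\psi$ and $\phi$ agree on $B^{ss}_\gamma X$. Goodness at all pairs means that $\delta$ is a Maurer–Cartan element and $\psi:X\to A^\delta$ is a morphism of marked algebras. Since $b$ never raises graphs, goodness at a pair is not affected by changing later components.

Suppose $(\delta,\psi)$ is good at all pairs before $(\gamma,g)$. The maps $b^2$ and $b\psi-\psi b_X$ are coderivations, the second one along $\psi$. So in charge $\gamma$ they have no terms with two or more letters. Consequently $b$ is a differential, and $\psi$ is a chain map, on each quotient of $\mathcal B_\gamma$ by a $b$-stable subspace whose remaining one-letter words belong to earlier pairs. We claim that the maps
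$$\psi:\ B_\gamma X/B^{ss}_\gamma X\longrightarrow\mathcal B_{>c},\qquad\qquad \psi:\ B_\gamma X\longrightarrow\mathcal B_{>g}\quad(\text{if }g\ne c)\tag{4.3}$$
are quasi-isomorphisms.

In smaller widths $\psi$ commutes with the markings, so it is a quasi-isomorphism on each $B^{ss}_\beta$. The argument for (2.3) uses only these smaller widths. It shows that $B_\gamma X/B^{ss}_\gamma X\to\mathcal B_\gamma/\mathcal B_{\le c}$ is a quasi-isomorphism. The further projection to $\mathcal B_{>c}$ has a kernel made up of non-concave graphs. This proves the first claim.

If $g\neq c$, then the pair $(\gamma,c)$ is earlier than $(\gamma,g)$. So $\psi$ maps $B^{ss}_\gamma X$ to the subcomplex $C_\gamma\subset\mathcal B_{\ge c}$ by the quasi-isomorphism $\phi$. By the first claim and the five lemma, $B_\gamma X\to\mathcal B_{\ge c}$ is a quasi-isomorphism. The projection $\mathcal B_{>g}\to\mathcal B_{\ge c}$ again has acyclic kernel. This proves the second claim.

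**B. Every marked algebra maps to some $A^\delta$.** Suppose $(\delta,\psi)$ is good before $(\gamma,g)$. We choose the components at $(\gamma,g)$.

Put $Y=\mathcal B_{\ge g}/A_{\gamma,g}[1]$. By Step A, $Y$ is a complex and $\psi:B_\gamma X\to Y$ is a chain map. The words with graph $g$ and at least two letters form a subcomplex $D\subset Y$, with $Y/D=\mathcal B_{>g}$.

Let $m:Y\to A_{\gamma,g}[1]$ be the restriction of $\operatorname{pr}_gb$ to the words spanning $Y$, and let $\psi_g=\operatorname{pr}_g\psi$. On $D$ the map $m$ is given by the product of $A$. On the remaining words it is the new component of $\delta$, which we are free to choose. Let $b_1$ be the differential of $A_{\gamma,g}[1]$. The equations to be solved are
$$b_1m+mb=0,\qquad b_1\psi_g+m\psi=\psi_g\,b_X.\tag{4.4}$$
They say that $(\psi_g,m)$ is a chain map
$$\operatorname{Cone}\big(\psi:B_\gamma X\to Y\big)\longrightarrow A_{\gamma,g}[2].$$

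If $g\ne c$, this map is prescribed only on the subcomplex $D$. There it is a chain map because $b_0^2=0$.

If $g=c$, it is prescribed on the subcomplex $\operatorname{Cone}(B^{ss}_\gamma X\to D)$, where $\psi_c$ must be the component of $\phi$. By induction, the map $B^{ss}_\gamma X\to D$ is the part of $\phi$ with at least two letters. So the prescribed map is a chain map because $\phi$ is one.

In both cases the quotient by the subcomplex is the cone of a map in (4.3), and hence is acyclic. So the subcomplex is a retract, and the prescribed chain map extends. This completes the inductive step.

**C. The gauge class of $\delta$ is unique.** Let $\psi:X\to A^\delta$ and $\psi':X\to A^{\delta'}$ be morphisms of marked algebras. Put $b=b_0+\delta$ and $b'=b_0+\delta'$. By the same induction we construct:

- a coalgebra automorphism $U$ of $\mathcal B$ such that $U-1$ strictly lowers graphs;
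- a map $\eta:BX\to\mathcal B$ of degree $-1$, with $\Delta\eta=(U\psi\otimes\eta+\eta\otimes\psi')\Delta$, whose components $\operatorname{pr}_c\eta$ vanish on each $B^{ss}_\gamma X$.

We require the vanishing of
$$E_1=b'U-Ub,\qquad E_2=\psi'-U\psi-b'\eta-\eta\, b_X .$$

At the stage $(\gamma,g)$, first set the new components of $U-1$ and $\eta$ equal to zero. The maps $E_1$ and $E_2$ vanish in smaller widths. Applying $\Delta$, we see that in charge $\gamma$ they have no terms with two or more letters. By induction, their projections to $\mathcal B_{\ge g}$ therefore take values in $A_{\gamma,g}[1]$. Denote these projections by $e_1$ and $e_2$. Since $E_1$ strictly lowers graphs, $e_1$ is defined on $\mathcal B_{>g}$.

The identities
$$b'E_1+E_1b=0,\qquad b'E_2+E_1\psi=E_2\,b_X$$
show that $(e_2,e_1)$ satisfies (4.4). So it is a chain map from $\operatorname{Cone}(\psi:B_\gamma X\to\mathcal B_{>g})$ to $A_{\gamma,g}[2]$.

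If $g=c$, then $e_2$ also vanishes on $B^{ss}_\gamma X$. Indeed, on this subcomplex both $\operatorname{pr}_c\psi'$ and $\operatorname{pr}_cU\psi$ equal the component of $\phi$. Moreover $\eta$ maps it to $\mathcal B_{<c}$, because a term with graph $c$ would contain a component $\operatorname{pr}_c\eta$ evaluated on some $B^{ss}_\beta X$.

In both cases, then, $(e_2,e_1)$ is a chain map on the cone of a map in (4.3). It is therefore null-homotopic. Now take new components $a:\mathcal B_{>g}\to A_{\gamma,g}[1]$ for $U-1$ and $k:B_\gamma X\to A_{\gamma,g}[1]$ for $\eta$. They change $e_1$ by $b_1a-ab$, and they change $e_2$ by $-a\psi-b_1k-kb_X$. Up to the sign of $k$, this is minus the coboundary of $(k,a)$. So a null-homotopy provides $a$ and $k$ which cancel $e_1$ and $e_2$. If $g=c$, this $k$ vanishes on $B^{ss}_\gamma X$, as required.

In the limit we obtain $Ub=b'U$. The operator $U-1$ is nilpotent in each charge, so $\log U\in\mathfrak h^0$. Thus $\delta$ and $\delta'$ are gauge equivalent.

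**D. Conclusion.** By Steps B and C, each marked algebra $X$ determines a unique gauge class $[\delta]$ for which there is a morphism $X\to A^\delta$. If $X'\to X$ is a morphism, composition shows that $X'$ determines the same class. The algebra $A^\delta$ determines $[\delta]$ itself. Finally, elements of $\exp\mathfrak h^0$ act by isomorphisms of marked algebras. So $X\mapsto[\delta]$ and $[\delta]\mapsto A^\delta$ are mutually inverse. ∎

## 5. Wall-crossing for complexes.

**Definition 5.1.** An *infrared datum* for $Z$ is a spectrum $N$ together with a gauge class of Maurer–Cartan elements in $\mathfrak g(N)$.

A quasi-isomorphism of spectra $N\to N'$, that is, a family of quasi-isomorphisms of dg algebras, turns $N$-markings into $N'$-markings. By Theorem 4.2, it carries infrared data to infrared data. We call two data *isomorphic* if they are connected by a chain of such moves.

**Corollary 5.2.** *For each central charge $Z$, isomorphism classes of infrared data are in bijection with quasi-isomorphism classes of algebras. Hence for any two central charges $Z,Z'$ there is a canonical bijection between the classes of infrared data for $Z$ and for $Z'$. These bijections are transitive. In finite type they preserve the ordered product $\prod_\mu\chi(N(\mu))$.*

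*Proof:* By (F1), every marking of $X$ is obtained from the canonical marking by a quasi-isomorphism of spectra. Also, markings pull back along quasi-isomorphisms of algebras. So the class of the infrared datum depends only on the quasi-isomorphism class of $X$. The rest follows from Theorems 4.2 and 2.2(c). ∎

We now compute the new BPS complexes. Let $\mu$ denote slopes for $Z$. Call a vertex of a path *low* if, when the path is drawn by means of $Z'$, this vertex lies strictly below the chord. Let $J_\gamma(Z,Z')$ be the set of paths $(\gamma_1,\dots,\gamma_n)$ of charge $\gamma$ in which the $i$th vertex, for every $0<i<n$, is of one of the following two types:

- **(a)** $\mu(\gamma_i)<\mu(\gamma_{i+1})$, and the vertex is not low;
- **(b)** $\mu(\gamma_i)\ge\mu(\gamma_{i+1})$, and the vertex is low.

Let $r(p)$ be the number of vertices of $p$ of type (b).

**Theorem 5.3.** *For any algebra $R$ and any central charges $Z,Z'$, the complex $R^{Z'}_\gamma$ is quasi-isomorphic to*
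$$\bigoplus_{p=(\gamma_1,\dots,\gamma_n)\in J_\gamma(Z,Z')}H^\bullet(R^Z_{\gamma_1})\otimes\dots\otimes H^\bullet(R^Z_{\gamma_n})\,[r(p)],$$
*with a differential determined by the infrared datum of $R$ for $Z$. Each component of this differential either strictly lowers the $Z$-graph of $p$, or preserves the graph and shortens $p$.*

*Proof:* By Theorems 4.2 and 2.2(b), we may take $R=A^\delta$, where $A$ is formed with respect to $Z$. The complex $R^{Z'}_\gamma[1]$ is spanned by the words all of whose bars are low. Sorting the words by their fine paths gives
$$R^{Z'}_\gamma=\bigoplus_pN_p\otimes_{\mathbf k}K_1\otimes_{\mathbf k}\dots\otimes_{\mathbf k}K_{n-1}.$$
Here $K_i$ is spanned by the options available at the $i$th vertex of $p$. The option "no bar", of degree $0$, is available exactly when $\mu(\gamma_i)<\mu(\gamma_{i+1})$. The option "bar", of degree $-1$, is available exactly when the vertex is low.

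The part $d'$ of the differential which preserves $p$ consists of the differential of $N$ and of the erasure of bars at vertices where both options are available. If both are available, $K_i$ is acyclic. If neither is, $K_i$ is zero. Exactly one is available for vertices of types (a) and (b). So the cohomology of $d'$ is the sum in the statement.

The rest of the differential consists of products inside the $N(\mu)$ and of $\delta$. The products preserve the graph and shorten $p$, while $\delta$ lowers the graph. Now apply (F2). ∎

The function equal to $(-1)^{r(p)}$ on $J_\gamma(Z,Z')$ and to zero elsewhere is Joyce's coefficient $S(\gamma_1,\dots,\gamma_n;\tau,\tilde\tau)$, for $\tau=-\mu$ and $\tilde\tau=-\mu'$ [Jo]. So the Euler characteristic of Theorem 5.3 is his wall-crossing formula, term by term.

**Example 5.4.** Suppose the only nontrivial decomposition of $\gamma$ is $\gamma_1+\gamma_2$, and that $\mu(\gamma_1)>\mu(\gamma_2)$ while $\mu'(\gamma_1)<\mu'(\gamma_2)$. The complex is
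$$(H_{\gamma_1}\otimes H_{\gamma_2})[1]\ \oplus\ H_\gamma\ \oplus\ (H_{\gamma_2}\otimes H_{\gamma_1}).$$
There are three polygons: a parallelogram and its two halves. They give the three components of the differential. When the charges join three distinct vacua, one of the outer terms vanishes, and we get a mapping cone as in [KM1]. The rank of the differential depends on the Maurer–Cartan element. So the BPS complexes on one side of a wall do not by themselves determine those on the other side.

The inverse form of the wall-crossing formula concerns the Koszul dual algebra $R^!=(BR)^*$.

**Proposition 5.5.** *Let $R$ be of finite type. For each $Z$, the ordered tensor product of the spaces $\operatorname{Ext}_{R^Z(\mu)}(S,S)$ carries an $A_\infty$-structure quasi-isomorphic to $R^!$. In particular, the resulting $A_\infty$-algebras for different $Z$ are quasi-isomorphic.*

*Proof:* By Theorem 2.2(a), the complex $(BR)^*$ has a filtration, finite in each charge, whose associated graded complex is the ordered tensor product of the $(BR^Z(\mu))^*$. Apply (F2). ∎

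If the BPS algebras are exterior algebras, then their Ext algebras are polynomial. This is the passage from the fermionic to the bosonic formula, which Gaiotto and Khan [GK] carried out for the pentagon and expected in general.

## 6. Change of the half-plane.

In this section $N$ is a spectrum of finite type, without spin. Duals are taken charge by charge, with the convention $(V\otimes W)^*=W^*\otimes V^*$. They reverse the charges.

Let $|\zeta|=1$ with $0<\arg\zeta<\pi$, and put $\widetilde Z=\zeta^{-1}Z$. The new half-plane is bounded by the line $\operatorname{Re}(\zeta^{-1}z)=0$. Let $\mu_0$ be the slope of this line, and suppose that $N(\mu_0)=S$. Rays of slope $\mu>\mu_0$ stay in the half-plane, while rays of slope $\mu<\mu_0$ are replaced by their opposites.

Let $\widetilde N$ consist of the algebras $N(\mu)$ for $\mu>\mu_0$ and of the Koszul duals $(BN(\mu))^*$ for $\mu<\mu_0$. For one vacuum and one twisted mass, this rule was found in [KM2]. We assume that $\widetilde Z$ is a central charge for the monoid $\widetilde\Lambda$ generated by the charges of $\widetilde N$. We draw the polygons of both spectra by means of $Z$.

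**Theorem 6.1.** *There is a local $L_\infty$-isomorphism $\mathfrak g(N)\cong\mathfrak g(\widetilde N)$. It induces a bijection between the equivalence classes of $N$-marked algebras and those of $\widetilde N$-marked algebras.*

*Proof:* Put $A=A(N)$ and $\widetilde A=A(\widetilde N)$. Let $\mathfrak h$ and $\widetilde{\mathfrak h}$ be the corresponding dg Lie algebras. All modules below are $\Gamma$-graded, and Hom between modules is the direct sum of its homogeneous parts.

**A. A bimodule.** Let $A_-$ and $A_+$ be the subalgebras of $A$ formed from the slopes below and above $\mu_0$. Then
$$A=A_-\otimes A_+,\qquad \bar A_+\cdot\bar A_-=0.$$
Let $C\subset BA_-$ be the dg subcoalgebra of words with concave graph. By Lemma 3.2, this inclusion is a quasi-isomorphism, and $C$ is the tensor product of the $BN(\mu)$, $\mu<\mu_0$, in decreasing order. Dualizing reverses the order, so
$$\widetilde A=A_+\otimes C^*,\qquad \bar C^*\cdot\bar A_+=0.$$

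Let $\tau:C\to A_-$ be the projection to one-letter words. It is a twisting cochain, and $C\otimes_\tau A_-$ is quasi-isomorphic to $S$, because $BA_-\otimes_\tau A_-$ is. Put
$$P=C\otimes_\tau A.$$
This is a semi-free right $A$-module. The projection $\pi:P\to A_+$ is an $A$-linear quasi-isomorphism. It has the section $\iota(a)=1\otimes a$, which is a chain map.

We let $\xi\in C^*$ act on $P$ from the left by contraction with an initial part of the word in $C$. We let $a\in\bar A_+$ act by $p\mapsto\iota(a\,\pi(p))$. The second action is $A$-linear, because $\bar A_+\cdot\bar A_-=0$. Elements of $\bar C^*$ annihilate the image of $\iota$, so the relation $\bar C^*\cdot\bar A_+=0$ holds. Thus $P$ is a dg $(\widetilde A,A)$-bimodule.

**B. Each algebra is the derived centralizer of the other.** We have a quasi-isomorphism
$$\operatorname{Hom}_A(P,P)\to\operatorname{Hom}_A(P,A_+)=\operatorname{Hom}_S(C,A_+).$$
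Its composition with the action of $\widetilde A$ is the natural map $A_+\otimes C^*\to\operatorname{Hom}_S(C,A_+)$. This map is an isomorphism, since each charge has only finitely many decompositions in $\widetilde\Lambda$. So $\widetilde A\to\operatorname{RHom}_A(P,P)$ is a quasi-isomorphism.

On the other side, $\iota$ is an $\widetilde A$-linear quasi-isomorphism from $\widetilde A\otimes_{C^*}S=A_+$ to $P$, and $\widetilde A$ is free over $C^*$ on the right. Hence
$$\operatorname{RHom}_{\widetilde A}(P,P)\simeq\operatorname{RHom}_{C^*}(S,P).$$
Filter $P$ by the width of the factor $A$. This is a decreasing filtration by $C^*$-submodules, finite in each charge. Its graded pieces are finite sums of modules $C\otimes A_\gamma$. Since $C$ is dual to the free module $C^*$, we have $\operatorname{RHom}_{C^*}(S,C\otimes A_\gamma)\simeq A_\gamma$, by the map $x\mapsto1\otimes x$. Passing to the inverse limit over the quotients of $P$, we see that $A\to\operatorname{RHom}_{\widetilde A}(P,P)$ is a quasi-isomorphism.

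**C. Hochschild complexes.** Following Keller [Ke], consider the triangular algebra with diagonal entries $\widetilde A$, $A$ and off-diagonal entry $P$. Up to shifts, its complex of charge-preserving Hochschild cochains is
$$\mathfrak K=\operatorname{Hom}(B\widetilde A,\widetilde A)\ \oplus\ \operatorname{Hom}(B\widetilde A\otimes P\otimes BA,\,P)\ \oplus\ \operatorname{Hom}(BA,A).$$
The projections to the two outer summands are morphisms of dg Lie algebras.

The kernel of the projection to the last summand is, up to shift, the Hochschild complex of $\widetilde A$ with coefficients in the cone of $\widetilde A\to\operatorname{RHom}_A(P,P)$. It is acyclic by Step B. Symmetrically, the projection to the first summand has acyclic kernel. So both projections are quasi-isomorphisms.

Every word occurring in $\mathfrak K$ draws a broken line, where a dual letter draws the reversed segment. Regarded as a 1-chain in the plane, this line is preserved by all the differentials, products and actions above. In particular, the action of $C^*$ only cancels a retraced piece.

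A matrix entry of a cochain has an input line and an output line with the same ends. The input followed by the reversed output is a closed curve. Let $\rho$ be its clockwise winding number, a compactly supported function on the plane. The outputs of a given charge span a finite-dimensional space, so $\mathfrak K$ is the product of its matrix entries. The differential preserves $\rho$ up to translation, and the bracket adds the functions $\rho$ after translation.

Thus $\mathfrak K$ is a product of complexes indexed by the classes $[\rho]$, and both projections are quasi-isomorphisms class by class. Let $\mathfrak k\subset\mathfrak K$ be the product over the classes with $\rho\ge0$, $\rho\ne0$. It is a dg Lie subalgebra with local bracket. The corresponding parts of the two outer summands are exactly $\widetilde{\mathfrak h}$ and $\mathfrak h$. We obtain local quasi-isomorphisms of dg Lie algebras
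$$\widetilde{\mathfrak h}\longleftarrow\mathfrak k\longrightarrow\mathfrak h .$$

**D. Conclusion.** Contract $\mathfrak k$ onto its cohomology, class by class, and transfer the bracket. By Proposition 3.5, the composite $H^\bullet(\mathfrak k)\to\mathfrak k\to\mathfrak h\to\mathfrak g(N)$ is a local $L_\infty$-morphism. Its linear part is bijective, because both ends have zero differential. So it has a local inverse. The same holds for $\mathfrak g(\widetilde N)$, and this gives the isomorphism.

In each polygon, a local morphism involves only finitely many polygons and finitely many arities. So the isomorphism identifies Maurer–Cartan elements, and also homotopies between them. Theorem 4.2 now gives the last assertion. ∎

## 7. Examples: Hall algebras and curves.

**A. PBW bases.** Our BPS algebras agree with the expected ones whenever an ordered basis is known.

**Proposition 7.1.** *Let $R$ be an associative algebra concentrated in cohomological degree $0$. Let $W_\gamma\subset R_\gamma$ be sub-bimodules such that multiplication $\bigoplus_{v\text{ convex}}W_v\to\bar R$ is bijective. Then $R^Z_\gamma$ is quasi-isomorphic to $W_\gamma$.*

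*Proof:* For a path $p$, let $\check f_p$ be the greatest convex function below $f_p$. We claim that the image of $W_p$ in $R$ lies in the sum of the $W_v$ with $v$ convex and $f_v\le\check f_p$.

We use induction on the width, and then on $\check f_p$. If $\check f_p$ is the chord, there is nothing to prove. Otherwise cut $p$ at a corner of $\check f_p$ into $p'$ and $p''$, and apply the claim to both parts. We get products along paths $v'v''$ with $f_{v'}\le\check f_{p'}$ and $f_{v''}\le\check f_{p''}$. If both are equalities, then $v'v''$ is convex with graph $\check f_p$. If not, then $\check f_{v'v''}<\check f_p$, and the inductive hypothesis applies. This proves the claim.

So the product of $R$ never raises graphs, and its graph-preserving part is associative. This part makes the $W_\gamma$ of each slope into an algebra $N(\mu)$. On a pair $W_v\otimes W_{v'}$, it is concatenation if the slope increases at the junction, and zero if the slope decreases. If the slopes are equal, it is the product in $N(\mu)$ at the junction. Thus it is the product of $A(N)$, and $R=A^\delta$ for some $\delta$. The marking of $A^\delta$ gives the result. ∎

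Here $\delta$ is the set of straightening relations, such as those of Levendorskii and Soibelman [LS] for quantum groups.

Let $R$ be the cohomological Hall algebra of a quiver with potential [KS2]. We place it in degree $0$ and treat its own cohomological degree as spin. Let $Z$ be generic, meaning that the antisymmetrized Euler form vanishes on pairs of charges of equal slope. By [DM, Theorem D], there are subspaces $\mathcal F^Z(\mu)\subset R$, isomorphic to the Fock spaces $\operatorname{Sym}\big(\mathrm{BPS}_\mu\otimes H^\bullet(B\mathbb C^*)_{\mathrm{vir}}\big)$, whose slope-ordered multiplication is bijective. (We choose the sign of the slope to match the order.) Proposition 7.1 and Theorem 5.3 now give the following.

**Corollary 7.2.** *For generic $Z$, the BPS algebra $R^Z(\mu)$ has cohomology $\mathcal F^Z(\mu)$, concentrated in degree $0$. For generic $Z$ and $Z'$ there is a finite exact sequence, with $p$ running over $J_\gamma(Z,Z')$:*
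$$\dots\to\bigoplus_{r(p)=2}\mathcal F^Z_p\to\bigoplus_{r(p)=1}\mathcal F^Z_p\to\bigoplus_{r(p)=0}\mathcal F^Z_p\to\mathcal F^{Z'}_\gamma\to0 .\qquad\text{∎}$$

**B. Meromorphic 1-forms.** Let $\alpha$ be a meromorphic 1-form with simple zeros on a compact Riemann surface. It defines a flat metric, with local coordinate $\int\alpha$. Assume that the vertical rays issuing from the zeros all end at poles, and that they cut the surface into finitely many strips and half-planes.

Each strip has one zero on each of its two boundary lines. Form the quiver whose vertices are the zeros, with one arrow $s$ crossing each strip from left to right. Let $\mathbb V$ be the set of zeros, let $\Lambda$ be freely generated by the arrows, and put $Z(s)=\int_s\alpha$.

A zero has cone angle $4\pi$, with two sectors on its left and two on its right. Each left sector borders one right sector along an upward ray and the other along a downward ray. Let $R$ be the path algebra of the quiver, divided by the relations $st=0$ whenever the strips $s$ and $t$ meet along an upward ray at the end of $s$. Quadratic monomial algebras of this kind are attached to flat surfaces in [HKK].

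**Proposition 7.3.** *The algebra $R^Z(\mu)$ is quasi-isomorphic to the following algebra with zero differential. Its generators are the saddle connections of slope $\mu$, directed from left to right. A generator which crosses $k$ upward rays has degree $-k$. The relations are that $\sigma\sigma'=0$, unless $\sigma'$ continues $\sigma$ with angle $\pi$ on the lower side.*

*Proof:* The complex $R^Z_\gamma$ is a direct sum over the paths $s_1\cdots s_n$ in the quiver. As in the proof of Theorem 5.3, each summand is a tensor product over the inner vertices. The option "no bar" is available when $s_is_{i+1}\ne0$. The option "bar" is available when the vertex lies strictly below the chord.

So the summand is acyclic unless two conditions hold. Every vertex at which the strips meet along an upward ray must lie strictly below the chord. Every other vertex must lie on or above it. If they hold, the summand is one-dimensional.

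Develop the strips $s_1,\dots,s_n$ in the plane. The two conditions say that the chord passes from each strip to the next through their common ray, or through the origin of that ray if it points downward. So the chord lifts to a chain of saddle connections with angles $\pi$ on the lower side. Conversely, each such chain arises from exactly one path in the quiver, since a non-vertical geodesic which enters a half-plane never leaves it.

Since $R$ is associative, $R^Z(\mu)$ is a dg algebra. Its product multiplies the last letter of one word by the first letter of the next. The one-dimensional summands therefore form a quasi-isomorphic subalgebra, and it has the stated presentation. ∎

Regluing the strips, we can move the periods $Z(s)$ freely in the right half-plane, and $R$ does not change. So Sections 4 and 5 lift to complexes the wall-crossing of saddle connections, which is a case of the wall-crossing structures of [KS3]. Suppose a cylinder of closed geodesics is bounded above by one closed saddle connection $\sigma$ and below by one closed saddle connection $\sigma'$. Then these generate $\mathbf k[\sigma]$ and $\mathbf k[\sigma']/(\sigma'^2)$. These are Fock spaces of closed solitons, of the kind found in [KM2].

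**Example 7.4.** Take two vacua, with arrows $x:1\to2$ and $y:2\to1$ and the single relation $yx=0$. If $\mu(x)<\mu(y)$, the only BPS states are $x$ and $y$. If $\mu(x)>\mu(y)$, we get the two towers $(xy)^nx$ and $(yx)^ny$, $n\geq 0$. Between them, on the ray of the closed solitons, we get the algebra
$$\mathbf k[xy]/(xy)^2\ \times\ \mathbf k[yx],$$
with $yx$ in degree $-1$. Its Euler characteristic is $\operatorname{diag}\big(1+xy,\,(1+xy)^{-1}\big)$. This lifts the 2d-4d formula of the $\mathbb{CP}^1$ model [GMN].

## 8. Comparison with Kapranov–Kontsevich–Soibelman.

**Vacua and charges.** Let $w_i\in\mathbb C$, $i\in\mathbb V$, be in general position and ordered by their real parts. Take $\Gamma=\mathbb Z^{\mathbb V}$ with basis $\epsilon_i$, and $Z(\epsilon_i)=w_i$. Let $\Lambda$ be generated by the $\epsilon_j-\epsilon_i$ with $i<j$. A system of coefficients $(N_{ij})$ in the sense of [KKS] is then a spectrum with zero products, and $T_\gamma=H_\gamma[1]$.

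**The triangular algebra.** Up to degree shifts, $A(N)$ is the algebra of infinite polygons of [KKS, §11], in the case where the algebras attached to the vacua are all $\mathbf k$. Our $\mathfrak h$ is the part of its directed Hochschild complex with nonzero nonnegative region. The handles of [KKS] are the broken lines attached by $d''$.

**Universality.** Proposition 3.5 corresponds to the Universality Theorem of [KKS, §12]. The description of the brackets by transfer from the Hochschild complex is suggested there as an alternative to secondary polytopes. We have taken it as the definition because, for collinear charges, the faces of secondary polytopes no longer split into products. Independence of the half-plane, which is evident for secondary polytopes, must then be proved. This is Theorem 6.1.

**The converse direction.** In [KKS] the solitons $N_{ij}$ are part of the input. Section 2 recovers them from the algebra, for all central charges at once. Decategorified formulas involving sums over convex paths, for finitely many vacua, appear in [KSS].

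## 9. Directions for further work.

**1. Dense rays.** For a compact flat surface the directions of saddle connections are dense, and no half-plane satisfies Definition 1.1. Under the support property of [KS1], a given polygon still has only finitely many tilings. It is natural to expect that infrared data make sense in this case and deform uniquely with $Z$. We have not proved this.

**2. Floer theory.** For a closed holomorphic 1-form on a Kähler manifold of dimension greater than one, it remains to construct the algebra $R$ from Lefschetz thimbles. One should then compare the Maurer–Cartan element of Theorem 4.2 with the count of instantons proposed in [GMW] and [KKS, §14].
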